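\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Jc}{\mathcal J}
\newcommand{\rk}{\mathsf r}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Weighted Sums and Distinct Solutions to Linear Systems]{Arithmetic-Progression-Weighted Sums and\\ Distinct Solutions to Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian group of exponent dividing $n$, let $S$ be a sequence of $n$ terms from $G$, and let $W$ be a sequence of $n$ consecutive integers. Suppose that every coset of every proper subgroup $H$ misses at least $\max\{7,(2+\epsilon)\rk(G/H)\}$ terms of $S$, where $\rk$ denotes the rank. We show that each element of $G$ is a $W$-weighted sum of $S$ in $(1+o(1))\,n!/|G|$ ways. Both constants, $2$ and $7$, are best possible, and $|G|$ may be as large as $(n!)^{1/2-O(\epsilon)}$. As a consequence, we count the solutions in distinct unknowns of general systems of up to $n/(2+\epsilon)-1$ linear equations over any abelian group of order $n$. The only hypothesis is that combinations of the equations involve enough unknowns.
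\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, let $S=s_1\cdot\ldots\cdot s_n$ be a sequence over $G$, and let $W$ be a sequence of $n$ consecutive integers. We are concerned with the set
$$W\odot S=\{x_1s_1+\ldots+x_ns_n:\;(x_1,\ldots,x_n)\mbox{ an ordering of }W\}.$$
Grynkiewicz, Philipp and Ponomarenko \cite{GPP} proved that, if $S$ does not lie in a coset of a proper subgroup, then $W\odot S=G$ for $n>|G|$, and they listed the exceptions for $n=|G|$. Taking $G=C_n$, they decided when one linear congruence modulo $n$ has a solution in distinct residues, a question from \cite{AP}. Further results on a single equation can be found in \cite{GHNP} \cite{Nagy} \cite{LY}.

A system of $r$ congruences corresponds to a sequence of length $n$ over $C_n^r$. Such a sequence is far shorter than $|G|$, so these results do not apply. Several systems of a particular shape have been studied. M. Hall \cite{Hall} determined which functions are differences of two bijections. Eberhard, Manners and Mrazovi\'c \cite{EMM} and Eberhard \cite{Eb} counted the ways to write a function as a sum of three or more bijections. M\"uyesser and Pokrovskiy \cite{MP} found partitions of groups into small sets, each satisfying an equation. Konyagin and Pappalardi \cite{KP} counted the permutation polynomials of $\F_q$ in which up to about $0.04q$ given coefficients vanish.

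Our aim is a theorem that asks nothing about the shape of the system. Its hypothesis is a quantitative form of the coset condition from \cite{GPP}. Let $\rk(G)$ denote the rank of $G$, and let $N_S(g)$ be the number of orderings of $W$ with $x_1s_1+\ldots+x_ns_n=g$. Call a term of $S$ \emph{exceptional} if it lies outside some coset that misses at most six terms of $S$.

\begin{theorem}\label{main}
Let $\epsilon>0$, let $G$ be a finite abelian group with $\exp(G)\mid n$, let $S$ be a sequence of $n$ terms from $G$, of which $\ell$ are exceptional, and let $W$ be a sequence of $n$ consecutive integers. Suppose that
\begin{equation}\label{hyp}
\mbox{every coset of every subgroup $H\leq G$ misses at least $(2+\epsilon)\,\rk(G/H)$ terms of $S$.}
\end{equation}
Then, for every $g\in G$,
$$N_S(g)=\Big(1+O_\epsilon\Big(\frac{\min\{\ell,\rk(G)\}}{n}+n^{-1/40}\Big)\Big)\frac{n!}{|G|}.$$
In particular, there are $c>0$ and $n_0$, depending only on $\epsilon$, for which the following hold.
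\begin{itemize}
\item $|W\odot S|\geq c|G|$.
\item If $n\geq n_0$ and $\min\{\ell,\rk(G)\}\leq cn$, then $W\odot S=G$.
\item If every coset of a proper subgroup misses at least $7$ terms, then $N_S(g)=(1+O_\epsilon(n^{-1/40}))\,n!/|G|$ for all $g\in G$.
\end{itemize}
\end{theorem}

Neither constant can be improved. With $\epsilon=0$, we may have $W\odot S\neq G$ even though every coset of a proper subgroup misses half of $S$. With $6$ in place of $7$, the asymptotic formula fails. Unlike \cite{GPP}, the theorem says nothing for small $n$. We also leave open whether \eqref{hyp} alone gives $W\odot S=G$ for large $n$.

The proof starts from the Fourier expansion used in \cite{EMM} \cite{Eb}. There the relevant characters are known explicitly. Here they range over an arbitrary code, and the difficulty lies with those of small support. We show that a code can have many supports of a given size only if they contain many disjoint subsets of a special kind, called blocks. Each block accounts for a factor of about $n$ in the number of supports and saves a matching factor in their contribution. The count of supports rests on the spread lemma \cite{ALWZ} \cite{FKNP}, applied to maximal links as in the spread approximation method of Kupavskii and Zakharov \cite{KZ}.

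The last two sections give the consequences for linear systems and the examples showing sharpness.

\section{Preliminaries}

We write $[a,b]$ for an interval of integers and $\Z_n=\Z/n\Z$. A \emph{code} is a subgroup $\Cc$ of $\Z_n^n$ or of $\F_p^n$. Its elements are \emph{words}. The \emph{weight} of a word is the number of its nonzero coordinates, and a word \emph{meets} a set in those positions of the set where it is nonzero. For $X\subseteq[1,n]$, let $\Cc(X)$ be the group of words vanishing outside $X$, and let $\Cc|_X$ be the group of restrictions of words to $X$. We say that $\Cc$ is \emph{$\theta$-sparse} if
$$\rk(\Cc(X))\leq\theta|X|\quad\mbox{ for all }X\subseteq[1,n].$$
For $\Cc\leq\Z_n^n$ and a prime $p\mid n$, we regard $\Cc_p=\{c\in\Cc:pc=0\}$ as a subspace of $\F_p^n$. It is $\theta$-sparse whenever $\Cc$ is.

The following two notions are used throughout.
\begin{itemize}
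\item A set $J\subseteq[1,n]$ is a \emph{support} of $\Cc$ if each of its points is met by a word of $\Cc(J)$.
\item A nonempty subset $F$ of a support $J$ is a \emph{block} of $J$ if no word of $\Cc(J)$ meets $F$ in exactly one or two positions.
\end{itemize}
A block has at least three points. We let $t(J)$ be the largest number of disjoint blocks of $J$.

A nonempty family of sets, with repetitions allowed, is \emph{$\kappa$-spread} if each set $U$ is contained in at most a fraction $\kappa^{-|U|}$ of its members. An \emph{$\eta$-random} subset of $X$ contains each point independently with probability $\eta$.

\begin{theorem}[Spread Lemma]\label{spread}
There is an absolute constant $c_0$ with the following property. Let $0<\eta\leq\frac12$ and $\kappa\geq c_0\eta^{-2}\log 2w$. Given a $\kappa$-spread family of subsets of $X$ of size at most $w$, an $\eta$-random subset of $X$ contains a member of the family with probability at least $1-\eta$.
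\end{theorem}

Indeed, \cite[Theorem 1.1]{FKNP} gives probability at least $\frac12$ for an $\eta^2$-random subset, and one takes the union of $\lceil\log_2(1/\eta)\rceil$ independent such subsets. We also need a theorem from \cite{Ed}.

\begin{theorem}[Edmonds' Theorem]\label{edmonds}
A matroid on $E$ with rank function $\rho$ has $h$ disjoint bases if and only if $|X|\geq h(\rho(E)-\rho(E\setminus X))$ for all $X\subseteq E$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We prove a more general statement, in which the weights come from any abelian group of order $n$.

\begin{theorem}\label{general}
Let $0<\delta<\frac12$ and $\theta=\frac12-\delta$. Let $A$ be an abelian group of order $n$, and let $\Cc\leq\Z_n^n$ be a $\theta$-sparse code containing $(1,\ldots,1)$. Suppose that, for each prime $p\mid n$, at most $\ell$ positions are met by words of $\Cc_p$ of weight at most $6$. Let $y\in A^n$ satisfy $\sum_iy_i=\sum_{z\in A}z$, and set
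$$\Omega=\{x\in A^n:\;c\cdot x=c\cdot y\mbox{ for all }c\in\Cc\}.$$
Then the number of $x\in\Omega$ with distinct coordinates is
$$\Big(1+O_\delta\Big(\frac{\ell}{n}+n^{-1/40}\Big)\Big)\frac{n!\,|\Omega|}{n^{n-1}}.$$
\end{theorem}

We keep this notation until Theorem \ref{general} is proved. We may assume that $\delta$ is rational, that $\ell\leq n$, and that $n$ is large in terms of $\delta$. Implied constants, and the constant $K$, depend only on $\delta$ and may change from line to line. Set $w_0=n^{1-\delta/20}$.

Write the character group $\widehat A$ additively. Let $\Dc\leq\widehat A^n$ be the annihilator of $\Omega-y$. It is generated by the vectors $(c_1\chi,\ldots,c_n\chi)$ with $c\in\Cc$ and $\chi\in\widehat A$. Hence every homomorphism $\psi:\widehat A\to\Z_n$, applied coordinatewise, maps $\Dc$ into $\Cc$. These homomorphisms separate the points of $\widehat A$. In particular, $\supp(a)$ is a support of $\Cc$ for every $a\in\Dc$.

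Our first lemma transfers information from the codes $\Cc_p$ to $\Omega$ and $\Dc$. Part (ii) is an inequality of Brascamp--Lieb type, proved by the usual argument; compare \cite{Finner}.

\begin{lemma}\label{transfer}
\begin{itemize}
\item[(i)] Let $B\subseteq\Z^n$ span a space of dimension $k_p$ in $\F_p^n/\Cc_p$, for each prime $p\mid n$. For $x$ uniform in $\Omega$, the probability that $b\cdot x=0$ for all $b\in B$ is at most $\prod_p|A_p|^{-k_p}$, where $A_p$ is the Sylow $p$-subgroup of $A$.
\item[(ii)] For nonnegative functions $f_i$ on $\widehat A$, we have $\sum_{a\in\Dc}\prod_if_i(a_i)\leq\prod_i\|f_i\|_{1/\theta}$, the norms being taken with counting measure.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Sylow components of $x$ are independent. So it suffices to show that, if $B'$ is independent in $\F_p^n/\Cc_p$, then the $p$-component of $(b\cdot x)_{b\in B'}$ is uniform. If it is not, there are characters $\chi_b$, not all zero, with $p\chi_b=0$ and $\sum_bb\chi_b\in\Dc$. Applying a suitable $\psi$ gives a dependence modulo $\Cc_p$, a contradiction.

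(ii) Write $\theta=j/h$. By Theorem \ref{edmonds}, the columns of a generator matrix of $\Cc_p$, each repeated $j$ times, contain $h$ disjoint bases. Enlarging them, we obtain sets $I_1,\ldots,I_h$ covering each position exactly $j$ times, such that no nonzero word of $\Cc_p$ vanishes on any $I_\nu$. Applying the maps $\psi$ to elements of order $p$, we see that restriction to $I_\nu$ is injective on the Sylow $p$-subgroup of $\Dc$. Since
$$\prod_if_i(a_i)=\prod_{\nu=1}^h\Big(\prod_{i\in I_\nu}f_i(a_i)^{1/\theta}\Big)^{1/h},$$
H\"older's inequality gives the claim for this Sylow subgroup. Summing over one Sylow subgroup at a time gives it for $\Dc$.
\end{proof}

Let $\phi:A^n\to\mathbb R$ equal $n^n/n!$ on vectors with distinct coordinates and $0$ elsewhere. Then $\phi(x)=\sum_a\widehat\phi(a)a(x)$, where $\widehat\phi(a)$ is the average of $\overline{a(x)}$ over all orderings $x$ of $A$. For $a\in\widehat A^n$, let $m_\chi$ be the number of coordinates equal to $\chi$, and set $Q(a)=\prod_\chi(n/m_\chi)^{m_\chi}$. The next lemma is a variant of \cite[Theorem 4.1]{EMM}.

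\begin{lemma}\label{coeff}
If $a$ has $k$ distinct coordinates and $w$ nonzero coordinates, then
$$|\widehat\phi(a)|\leq\min\Big\{\binom{n+k-1}{k-1},\,e^w\Big\}\,Q(a)^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $M=n!/\prod m_\chi!$ and $Q=Q(a)$. The coefficient of $\prod Z_\chi^{m_\chi}$ in the polynomial $\prod_{z\in A}\sum_\chi Z_\chi\overline{\chi(z)}$ is $M\widehat\phi(a)$. When $|Z_\chi|^2=m_\chi/n$ for all $\chi$, Parseval's identity and the AM--GM inequality bound the modulus of this polynomial by $1$. Cauchy's estimate now gives $|\widehat\phi(a)|\leq(Q/M)Q^{-1/2}$.

The ratio $M/Q$ is the probability of the most likely of the $\binom{n+k-1}{k-1}$ outcomes of the multinomial distribution with parameters $m_\chi/n$. This gives the first bound. For the second, $m!\leq m^m$ implies $Q/M\leq(n^n/n!)/(m_0^{m_0}/m_0!)\leq e^{n-m_0}=e^w$.
\end{proof}

For $J\subseteq[1,n]$, set $\phi_J(x)=\sum_{\supp(a)=J}\widehat\phi(a)a(x)$ and
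$$\Phi(J)=\E_{x\in\Omega}\,\phi_J(x)=\sum_{a\in\Dc,\ \supp(a)=J}\widehat\phi(a)a(y).$$
Thus $\Phi(\emptyset)=1$, and $\Phi(J)=0$ unless $J$ is a support of $\Cc$.

\begin{lemma}\label{single}
Let $1\leq|J|=w\leq w_0$.
\begin{itemize}
\item[(i)] $|\Phi(J)|\leq K^wn^{-\delta w/40}$.
\item[(ii)] $|\phi_J(x)|\leq K^w(w/n)^{s/2}$, where $s$ is the number of values occurring exactly once among the $x_i$ with $i\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\supp(a)=J$, then Lemma \ref{coeff} gives $|\widehat\phi(a)|\leq e^w\prod_{i\in J}(m_{a_i}/n)^{1/2}$. Fix the nonzero $\chi$ having $m_\chi\geq n^\delta$, along with their multiplicities. There are at most $(n^2+1)^{w/n^\delta}\leq K^w$ ways to do so. Let $f(\chi)=(m_\chi/n)^{1/2}$ for these $\chi$, and let $f(\chi)=n^{(\delta-1)/2}$ for all others. Since $1/\theta\geq2$,
$$\|f\|_{1/\theta}\leq(w/n)^{1/2}+n^{-\delta/2}\leq2n^{-\delta/40}.$$
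Apply Lemma \ref{transfer}(ii), with $f_i=f$ for $i\in J$ and with $f_i$ the indicator function of $0$ otherwise.

(ii) Let $\Gamma$ be a sum of $n+1$ independent standard exponential variables, and let $Y=n/\Gamma$. Then $\E Y^j=n^j(n-j)!/n!$. The average of $\phi$ over the coordinates outside a set $I$ is therefore $\E Y^{|I|}$ if the $x_i$ with $i\in I$ are distinct, and is $0$ otherwise. By inclusion--exclusion over $I\subseteq J$,
$$\phi_J(x)=(-1)^w\,\E\prod_P(1-|P|Y),$$
where $P$ runs over the classes of equal coordinates of $x$ in $J$. We have $|1-Y|=Y|\Gamma/n-1|$ and $1+|P|Y\leq(1+Y)^{|P|}$. Hence
$$|\phi_J(x)|^2\leq\E(1+Y)^{2w}\cdot\E|\Gamma/n-1|^{2s}.$$
The first factor is at most $3^{2w}$, because $\E Y^j\leq2^j$ for $j\leq n/2$. The second is at most $(Kw/n)^s$, by the standard moment bound for sums of exponential variables.
\end{proof}

We now come to the main step, which bounds the number of supports in terms of their blocks. Part (i) is very precise but needs a field. Part (ii) is coarser and holds for every modulus.

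\begin{lemma}\label{count}
\begin{itemize}
\item[(i)] Let $N\geq2w\geq2$. In any set of at most $N$ positions, the number of supports $J$ of $\Cc_p$ with $|J|=w$ and $t(J)\leq t$ is at most $(K\log2w)^w(N/w)^t$.
\item[(ii)] Let $L$ be a positive integer, let $1\leq m\leq w\leq n/2$, and let $|T_0|=w-m$. The number of supports $J\supseteq T_0$ of $\Cc$ with $|J|=w$ that have at most $t$ disjoint blocks inside $J\setminus T_0$ is at most
$$e^{2w}\Big(\frac wm(\log n)^{O_L(1)}\Big)^m(n/w)^{t+m/L}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Jc$ be the family to be counted, assumed nonempty. In (i) put $T_0=\emptyset$, and in (ii) put $N=n$. Let $\kappa=2c_0\eta^{-2}\log2w$, where $\eta$ is chosen below. We repeatedly shrink $\Jc$ while enlarging a set $T$ common to all its members, starting from $T=T_0$.

Before each step, we clean the family: as long as some point lies in a positive fraction of the members that is less than $w/N$, we delete those members. Each point causes a deletion at most once. So all cleanings together reduce $|\Jc|$ by a factor of at most $(1-w/N)^{-N}\leq e^{2w}$.

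After cleaning, let $X$ be the union of the members with $T$ removed, and let $\Jc[F]$ consist of the members containing $F$. Call a nonempty set $F\subseteq X$ \emph{frequent} if
$$|\Jc[F]|\geq\frac wN\,\kappa^{-|F|}|\Jc|.$$
Every one-point subset of $X$ is frequent. Two kinds of step are allowed.
\begin{itemize}
\item[(a)] If a frequent set $F$ contains a block of $J$ for at least half of the $J\in\Jc[F]$, keep only these $J$ and add $F$ to $T$.
\item[(b)] In (ii) only: if $F$ is frequent and $|F|\geq L$, keep only $\Jc[F]$ and add $F$ to $T$.
\end{itemize}
A step reduces $|\Jc|$ by a factor of at most $(2\kappa)^{|F|}N/w$. The sets $F$ used are disjoint, so there are at most $t$ steps of kind (a) and at most $m/L$ of kind (b). It remains to bound $|X|$ once no step is possible.

Let $R$ be an $\eta$-random subset of $X$. Suppose $X'\subseteq X$ and that $F$ is a maximal frequent subset of $X'$. By maximality, the sets $(J\cap X')\setminus F$, for $J\in\Jc[F]$, form a $\kappa$-spread family. At least half of these $J$ have no block inside $F$, and they give a $(\kappa/2)$-spread family. By Theorem \ref{spread}, with probability at least $1-\eta$,
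\begin{equation}\label{event}
\mbox{some $J\in\Jc[F]$ has no block inside $F$ and satisfies $J\cap X'\subseteq F\cup R$.}
\end{equation}

\subsection*{Part (i)} Take $\eta=\delta/3$. Observe first that, if $\dim\Cc_p(J)|_F<|F|/2$, then $F$ contains a block of $J$. Indeed, take a minimal subset of $F$ with this property. If a word met it in one or two positions, then removing them would lower the dimension, contrary to minimality.

Partition $X$ into sets $F_1,F_2,\ldots$, each a maximal frequent subset of what the earlier ones leave. Let $Y_j=T\cup F_1\cup\ldots\cup F_j$. If \eqref{event} holds for $F_j$, then the member $J$ it provides lies in $Y_j\cup R$, whence
$$\dim\Cc_p(Y_j\cup R)-\dim\Cc_p(Y_{j-1}\cup R)\geq\dim\Cc_p(J)|_{F_j\setminus R}\geq\tfrac12|F_j|-|F_j\cap R|.$$
The left side is always nonnegative. Taking expectations and summing over $j$, we get
$$\theta(|X|+w)\geq\dim\Cc_p(T\cup X)\geq\Big(\frac{1-\eta}2-\eta\Big)|X|=\Big(\theta+\frac\delta2\Big)|X|.$$
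Thus $|X|\leq w/\delta$, so at most $2^{w/\delta}$ members remain. This proves (i).

\subsection*{Part (ii)} Let $\omega$ be the number of primes dividing $n$, and take $\eta=\frac12(1+L\omega/\delta)^{-L}$. Then $\kappa$ and $1/\eta$ are at most $(\log n)^{O_L(1)}$. Each $i\in X$ lies in a maximal frequent subset $F_i$ of $X$, and $|F_i|<L$. We claim that, if $Y\subseteq X$ and $h$ of the sets $F_i\setminus Y$ are nonempty and disjoint, then
\begin{equation}\label{petals}
h\leq\frac\omega\delta\,(|Y|+w+\eta|X|).
\end{equation}

Let $Z=T\cup Y\cup R$. For each of the $h$ sets, with probability at least $1-\eta-L\eta\geq\frac12$, it is disjoint from $R$ and \eqref{event} holds for $F_i$. In that case $F_i\setminus Y$ is not a block of the member $J$ provided. So some word of $\Cc$ meets $F_i\setminus Y$ in one or two positions and has its other nonzero positions in $Z$.

Suppose $h'$ words arise in this way. Their restrictions to the complement of $Z$ are nonzero and have disjoint supports, and $h''\geq h'/\omega$ of these restrictions have order divisible by the same prime. The corresponding words generate a group of rank at least $h''$. Hence $h''\leq\theta(|Z|+2h'')$, which gives $h'\leq\omega|Z|/(4\delta)$. Taking expectations proves \eqref{petals}.

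Now let $Y_0=\emptyset$, and obtain $Y_{j+1}$ from $Y_j$ by adjoining a maximal disjoint collection of nonempty sets $F_i\setminus Y_j$. Every nonempty $F_i\setminus Y_j$ loses a point, so $Y_L=X$. By \eqref{petals}, we have $|X|\leq(1+L\omega/\delta)^L(w+\eta|X|)$, that is, $|X|\leq w/\eta$. A remaining member is determined by at most $m$ points of $X$. So at most $(ew/(\eta m))^m$ members remain, and (ii) follows.
\end{proof}

Next we show that blocks make it unlikely for many coordinates to coincide. Fix a prime $p\mid n$ and a set $J$ with $|J|=w\geq1$. Let $V=\F_p^J/\Cc_p(J)$, which embeds in $\F_p^n/\Cc_p$, and let $v_i\in V$ be the image of the $i$-th unit vector. Suppose we are given the following disjoint subsets of $J$, called \emph{cells}:
\begin{itemize}
\item $t$ sets of size at least three, none met by a word of $\Cc_p(J)$ in exactly one or two positions (we again call these blocks);
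\item $m$ \emph{free points}, met by no word of $\Cc_p(J)$.
\end{itemize}
For a cell $F$, restriction gives a map from $V$ to $V_F=\F_p^F/(\Cc_p(J)|_F)$. It kills $v_i$ for $i\notin F$, and it sends any one or two of the $v_i$ with $i\in F$ to independent vectors.

Let $\pi$ be a partition of $J$ having $s$ classes of size one. A \emph{link} is a pair $\{i,j\}$ inside one class, and we identify it with $\pm(v_i-v_j)$. A block containing a link is a \emph{single}, and we choose one link in it. Among the other blocks, choose a maximal collection of disjoint \emph{couples}, meaning pairs of blocks joined by two disjoint links, and choose two such links for each. Singles and couples are called \emph{units}. Let there be $t_1$ singles, $t_2$ couples and $t_3$ remaining blocks. Let $B_0$ be the set of chosen links, so that $|B_0|=t_1+2t_2=t-t_3$.

For a given $t_2$, there are at most $K^ww^{t_2}$ possibilities for $B_0$: one marks the endpoints and the singles, pairs up the blocks in couples, and matches their endpoints. In the space $V_F$ or $V_F\oplus V_{F'}$ of a unit, its chosen links are independent. Moreover, among the $v_i$ with $i$ in the unit,
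\begin{equation}\label{unit}
\mbox{the span of these links contains at most one for a single, and none for a couple.}
\end{equation}
For a couple, this is seen by looking at the block not containing $i$.

\begin{lemma}\label{links}
There is a set $B_1$ of links with $|B_1|+\frac s2\geq\frac54t_3+\frac m2$ such that $B_0\cup B_1$ is independent in $V$. It depends only on $\pi$ and the cells. For a given size, there are at most $2^ww^{|B_1|}$ possibilities for it.
\end{lemma}

\begin{proof}
Order the remaining blocks and the free points at random, and place all other points of $J$ before them. In each of these cells, select as many points as possible, up to two, that are linked to an earlier point. Put one such link in $B_1$ for each selected point. Applying the maps $V\to V_F$ in reverse order, and then those of the units, shows that $B_0\cup B_1$ is independent. The set $B_1$ is specified by the selected points and their partners, which gives the last assertion.

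Let the score of a cell be its number of selected points plus half its number of classes of size one. A free point has expected score at least $\frac12$. In a remaining block, take three points. Suppose $j$ of them lie in larger classes, and choose a partner for each of these. The block contains no link, so the partners are distinct and lie outside it. No two of them lie in the same remaining block, by the maximality of the collection of couples. Hence the number of earlier partners stochastically dominates a uniform element of $[0,j]$. The expected score is thus at least $\frac32$ for $j\leq2$, and at least $\frac54$ for $j=3$. Some ordering has total score at least $\frac54t_3+\frac m2$, as required.
\end{proof}

For small $w$, we need to count the partitions themselves. Let $k$ be the dimension of the span $U\leq V$ of all links of $\pi$, and set
$$u=k+\frac s2-t+\frac m2.$$

\begin{lemma}\label{partitions}
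\begin{itemize}
\item[(i)] We have $u\geq m$, $s\leq10u$ and $t+u\geq\delta w$.
\item[(ii)] At most $K^ww^{3t/4+33u}$ partitions into classes of size at most three have a given value of $u$.
\item[(iii)] If $u=0$, then every point of $J$ is met by a word of $\Cc_p$ of weight at most $6$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma \ref{links} gives $u\geq m+t_3/4$. Consequently,
\begin{equation}\label{slack}
(k-|B_0|)+\frac s2=u-\frac m2+t_3\leq5u,
\end{equation}
so that $s\leq10u$. In $\F_p^J$, the links span a space of dimension at least $(w-s)/2$. Thus $k\geq(w-s)/2-\theta w$, which yields $t+u\geq\delta w$.

(ii) Choose $B_0$ and extend it by links to a basis of $U$. By \eqref{slack}, this leaves at most $K^ww^{t_2+10u}$ possibilities for $B_0$ and $U$. The partition $\pi$ refines the equivalence relation $v_i-v_j\in U$. Let $Z$ be the union of those classes of this relation having at least $60$ points. Set $U'=U+\langle v_i:i\in Z\rangle$ and
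$$\Delta=\dim U'-|B_0|\leq5u+|Z|/60.$$

Call a unit \emph{hit} if it is a couple meeting $Z$ or a single containing two points of $Z$, and let $h$ units be hit. Mapping $V$ to the direct sum of the spaces of all units and using \eqref{unit}, we find $h\leq\Delta$.

Let $Z_1$ be the set of points of $Z$ outside the units that are not hit, so that $|Z|\leq t_1+|Z_1|$. The map to the spaces of these units kills the $v_i$ with $i\in Z_1$, while at least $|B_0|-2h$ chosen links stay independent. By sparsity, the $v_i$ with $i\in Z_1$ span a space of dimension at least $|Z_1|/2$. Hence $\Delta\geq|Z_1|/2-2h$, and so $|Z_1|\leq6\Delta$. It follows that $|Z|\leq\frac{10}9(t_1+30u)$.

To specify $\pi$, mark one point in each class and let every unmarked point name the marked point of its class. A point outside $Z$ has at most $60$ choices, and at most $2|Z|/3$ points of $Z$ are unmarked. So there are at most $K^ww^{3t_1/4+23u}$ choices. Since $t_2+\frac34t_1\leq\frac34t$, this proves (ii).

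(iii) Here $m=t_3=s=0$, and $B_0$ spans $U$. Suppose $i\in J$ is not an endpoint of a chosen link, and take a link $\{i,j\}$. When $v_i-v_j$ is written in terms of $B_0$, only links from units containing $i$ or $j$ occur. If these are two different units, then both are singles by \eqref{unit}. So at most two chosen links occur, and the relation is a word $c\in\Cc_p(J)$ of weight at most $6$ with $c_i=1$.

It remains to treat the endpoints. Each block $F$ contains exactly two of them, say $i'$ and $i''$, as well as a further point $i$. The word $c$ constructed for $i$ meets $F$ in at least three positions, all from $\{i,j,i',i''\}$. If $j\notin F\setminus\{i',i''\}$, then it meets both $i'$ and $i''$. Otherwise $F$ is a single and $c_{i'}=-c_{i''}$, so it again meets both.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{general}]
The number to be estimated is
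$$\frac{n!\,|\Omega|}{n^n}\,\E_{x\in\Omega}\,\phi(x)=\frac{n!\,|\Omega|}{n^n}\sum_{a\in\Dc}\widehat\phi(a)a(y).$$
The group $\Dc$ contains the $n$ constant vectors. By the hypothesis on $\sum y_i$, adding one of them to $a$ does not change the summand. As $w_0<n/2$, the $a$ that differ from a constant vector in at most $w_0$ positions contribute $n\sum_{|J|\leq w_0}\Phi(J)$ to the sum. The set $J=\emptyset$ gives the main term. We bound the rest in three cases.

\subsection*{Case 1:} $a$ differs from every constant vector in more than $w_0$ positions.

Lemma \ref{transfer}(ii), with $f_i(\chi)=(m_\chi/n)^\theta$, shows that at most $Q^\theta$ elements of $\Dc$ have given multiplicities $(m_\chi)$. There are $\binom nk\binom{n-1}{k-1}$ choices of multiplicities with $k$ of them nonzero. By Lemma \ref{coeff}, the $a$ having $k$ distinct coordinates therefore contribute at most $(2en/k)^{3k}\max Q(a)^{-\delta}$ in absolute value.

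Every multiplicity other than the largest is at most $n/2$. Thus $Q(a)\geq n^{k-1}$ and $Q(a)\geq2^{w_0}$. We use the first bound when $k\geq n^{1-\delta/10}$ and the second otherwise. In both ranges, the contribution is $O(1/n)$ for each $k$. The total is $O(1)$, which is a relative error of $O(1/n)$.

\subsection*{Case 2:} $n^{1/1000}<|J|=w\leq w_0$.

Let $J$ be a support of $\Cc$ with $t(J)=t$. Take $t$ disjoint blocks as cells, with $m=0$. They are cells for every prime $p\mid n$. Apply Lemma \ref{links} to the partition of $J$ into classes of equal coordinates of $x$. By Lemma \ref{transfer}(i), a given pair $(B_0,B_1)$ arises with probability at most $n^{-|B_0|-|B_1|}$. Summing over these pairs and using Lemma \ref{single}(ii), we obtain
\begin{align*}
|\Phi(J)|&\leq K^w\max\ w^{t_2}n^{-t_1-2t_2}(w/n)^{5t_3/4}\\
&=K^w(w/n)^t\max\ w^{-t_1-t_2}(w/n)^{t_3/4}\ \leq\ K^w(w/n)^tn^{-\beta t}.
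\end{align*}
Here the maximum is over $t_1+2t_2+t_3=t$, and $\beta=\min\{\frac1{2000},\frac\delta{80}\}$.

By Lemma \ref{count}(ii) with $T_0=\emptyset$, there are at most $(\log n)^{O_L(w)}n^{w/L}(n/w)^t$ such sets $J$. If $t\geq\delta w/80$, we use the bound just proved, and otherwise we use Lemma \ref{single}(i). In either event, $(n/w)^t|\Phi(J)|\leq K^wn^{-\beta\delta w/80}$. Taking $L>160/(\beta\delta)$ and summing over $t$ and $w$, we get $\sum|\Phi(J)|=O(1/n)$.

\subsection*{Case 3:} $1\leq|J|=w\leq n^{1/1000}$.

Every partition has a refinement into classes of size at most three that has the same classes of size one. So Lemmas \ref{single}(ii) and \ref{transfer}(i) give
$$|\Phi(J)|\leq K^w\sum_\pi(w/n)^{s/2}\prod_p|A_p|^{-k_p},$$
where $\pi$ runs over such partitions of $J$ and $k_p$ is the dimension spanned by its links for the prime $p$. Write $|A_p|=n^{\lambda_p}$. Then $\sum\lambda_p=1$, and the AM--GM inequality bounds the product by $\sum_p\lambda_pn^{-k_p}$. It therefore suffices to fix $p$ and bound
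\begin{equation}\label{target}
\sum_JK^w\sum_\pi(w/n)^{s/2}n^{-k},
\end{equation}
where $k=k_p$ and $J$ runs over the supports of $\Cc$ in this case.

Let $J'\subseteq J$ be the set of points met by words of $\Cc_p(J)$, which is a support of $\Cc_p$. Let $t=t(J')$, computed for $\Cc_p$, and let $m=|J\setminus J'|$. As cells, take $t$ disjoint blocks of $J'$ and the $m$ points of $J\setminus J'$.

Fix $w$, $m$ and $t$. Lemma \ref{count}(i) leaves at most $(K\log2w)^w(n/w)^t$ choices for $J'$; here we use $(w/|J'|)^t\leq e^w$ when $J'\neq\emptyset$. Given $J'$, the set $J\setminus J'$ contains at most $m/3$ disjoint blocks of $J$. So Lemma \ref{count}(ii), with $T_0=J'$ and $L=30$, leaves at most $e^{2w}n^{2m/5}$ choices for $J$.

By Lemma \ref{partitions}(i), we have $(w/n)^{s/2}n^{-k}\leq w^{5u}n^{-t-u+m/2}$. Together with Lemma \ref{partitions}(ii), this shows that the terms of \eqref{target} with given $w$, $m$, $t$ and $u$ sum to at most
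\begin{align}
(K\log2w)^ww^{-t/4+38u}n^{-u+9m/10}&\leq(K\log2w)^ww^{-(t+u)/4}\big(w^{39}n^{-1/10}\big)^u\nonumber\\
&\leq\Big(\frac{K\log2w}{w^{\delta/4}}\Big)^wn^{-u/20}.\label{final}
\end{align}
For each $w$ there are $O(w^3)$ choices of $(m,t,u)$, and the series $\sum_ww^3(Kw^{-\delta/4}\log2w)^w$ converges. As $2u$ is an integer, the terms with $u>0$ contribute $O(n^{-1/40})$.

Finally, suppose $u=0$. Then $J=J'$ and $t\geq1$, and Lemma \ref{partitions}(iii) confines $J$ to a fixed set of at most $\ell$ positions. We may thus take $N=2\ell$ in Lemma \ref{count}(i). This multiplies \eqref{final} by
\begin{equation}\label{gain}
(2\ell/n)^t\leq2^w(\ell/n)^t.
\end{equation}
Hence these terms contribute $O(\ell/n)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{hyp}, the sequence $S$ lies in no coset of a proper subgroup. So the map $x\mapsto(\sum x_is_i,\sum x_i)$ takes $\Z_n^n$ onto $G\oplus\Z_n$. In particular $|G|\leq n^n$, and we may assume that $n$ is large. Let $A=\Z_n$ and
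$$\Cc=\{(\psi(s_1)+b,\ldots,\psi(s_n)+b):\;\psi\in\Hom(G,\Z_n),\ b\in\Z_n\}.$$
The fiber over $(g,\sum_{z\in A}z)$ is a set $\Omega$ as in Theorem \ref{general}. It has $n^{n-1}/|G|$ elements, of which $N_S(g)$ have distinct coordinates.

Let $X\neq[1,n]$, and let $H$ be generated by the differences $s_i-s_j$ with $i,j\notin X$. Then $\Cc(X)\cong\Hom(G/H,\Z_n)\cong G/H$, and some $H$-coset misses at most $|X|$ terms. Hence $\rk(\Cc(X))\leq|X|/(2+\epsilon)$. Adding the last position raises the rank by at most one. So $\Cc$ is $\theta$-sparse with $\theta=1/(2+\epsilon/2)$ once $n$ is large.

A word of weight at most $6$ meets only exceptional terms. Also, the words of $\Cc_p$ of weight at most $6$ span a space of dimension at most $\rk(G)+1$, so together they meet at most $6\rk(G)+6$ positions. Theorem \ref{general} now gives the formula for $N_S(g)$. The three listed statements follow, the first because $N_S(g)=O_\epsilon(n!/|G|)$ for all $g$.
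\end{proof}

\section{Distinct Solutions to a System of Linear Equations}

Let $M$ be an $r\times n$ integer matrix, let $A$ be an abelian group of order $n$, and let $b\in A^r$. We look for solutions of $Mx=b$ with $x_1,\ldots,x_n\in A$ distinct. For $A=\Z_n$, this is a system of $r$ congruences. Systems in fewer unknowns are included by adding zero columns. The sum of the $x_i$ is known in advance, so we let $M^+$ be the matrix obtained by adjoining a row of ones to $M$.

\begin{corollary}\label{systems}
Let $\epsilon>0$. Suppose that, for each prime $p\mid n$, the matrix $M^+$ has rank $r+1$ modulo $p$, and that any $j$ independent vectors of its row space modulo $p$ together involve at least $(2+\epsilon)j$ unknowns.
\begin{enumerate}
\item For every $b\in A^r$, the number of solutions to $Mx=b$ with distinct coordinates is
$$\big(1+O_\epsilon(r/n+n^{-1/40})\big)\,n!/n^r.$$
\item If each nonzero vector of these row spaces also involves at least $7$ unknowns, then this number is $(1+O_\epsilon(n^{-1/40}))\,n!/n^r$.
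\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Cc$ be the row space of $M^+$ modulo $n$. By the rank hypothesis, $\Cc_p$ is the row space modulo $p$, and $M^+$ maps $A^n$ onto $A^{r+1}$. Apply Theorem \ref{general} with $|\Omega|=n^{n-r-1}$. We may take $\ell=6(r+1)$ in (1) and $\ell=0$ in (2).
\end{proof}

For example, let $n=p$ be a large prime, let $r+1\leq p/(2+\epsilon)$, and suppose that any $r+1$ columns of $M^+$ are independent modulo $p$. Then $j$ independent vectors involve at least $p-r-1+j\geq(2+\epsilon)j$ unknowns. So part (2) applies, and the system has a solution in distinct residues for every right-hand side. The corollary applies equally to sparse systems, as in the following statement about overlapping subsequence sums.

\begin{corollary}
Let $I_1,\ldots,I_r\subseteq[1,n]$. Suppose that each $I_j$ has at least $7$ points lying in no other of these sets, and that at least $7$ points lie in none of them. Then, for any $b_1,\ldots,b_r\in A$, there are $(1+O(n^{-1/40}))\,n!/n^r$ orderings $(x_1,\ldots,x_n)$ of $A$ with $\sum_{i\in I_j}x_i=b_j$ for all $j$.
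\end{corollary}

\begin{proof}
The hypothesis provides $r+1$ disjoint sets of $7$ points. A combination of the rows of $M^+$ is constant on each of them, and these constants determine its coefficients. Hence $M^+$ has full rank modulo every prime, and $j$ independent combinations involve at least $7j$ unknowns.
\end{proof}

\section{Sharpness of the Constants}

We finish with three examples.

\subsection*{The constant $2$} Let $n=p\geq13$ be prime, let $r=(p-1)/2$, and let $G=\F_p^r$. Let $S$ consist of the points $(i,i^2,\ldots,i^r)$ with $i\in\F_p$. Any $r+1$ of these are affinely independent. So a coset of a subgroup of codimension $j\geq1$ misses at least $p-(r-j+1)=r+j\geq2j$ terms. Thus \eqref{hyp} holds with $\epsilon=0$, and there are no exceptional terms.

Nevertheless, $(0,\ldots,0,-1)\notin W\odot S$, by the classical argument of Hermite. Indeed, suppose an ordering gives this sum, and write $x_i=f(i)$ with $\deg f<p$. For $0\leq j\leq p-2$, the sum $\sum_if(i)i^j$ is minus the coefficient of $X^{p-1-j}$ in $f$. So $f$ is monic of degree $r$, whence $\sum x_i^2=-1$. But every ordering of $\F_p$ has $\sum x_i^2=0$.

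\subsection*{The constant $7$} Let $n=p$ be a large prime, fix $0<\alpha<\frac16$, and let $h=\lfloor\alpha p\rfloor$. Let $G\cong C_p^{h-1}$ be generated by $g_1,\ldots,g_h$ with $g_1+\ldots+g_h=0$, and let
$$S=g_1^3\cdot\ldots\cdot g_h^3\cdot0^{p-3h}.$$
Let $\Cc$ be the code from the proof of Theorem \ref{main}. A word of weight less than $p/2$ vanishes on the zero terms and is constant on each triple of equal terms, with constants summing to zero. It follows that $\Cc$ is $\frac25$-sparse with minimum weight $6$. So \eqref{hyp} holds with $\epsilon=\frac12$, and every coset of a proper subgroup misses at least $6$ terms.

Take $g=0$. The nonempty supports of size at most $w_0$ are the unions of $t\geq2$ triples, and each triple is a block. By \eqref{final}, \eqref{gain} and Case 2, those with $t\geq3$ contribute $O(\alpha^3)+o(1)$. A union $J$ of two triples carries $p-1$ characters $a=(\chi,\chi,\chi,-\chi,-\chi,-\chi)$, each with $a(y)=1$. Expand $\widehat\phi(a)$ by M\"obius inversion over the partitions of $J$. Only partitions whose classes all have sum zero contribute, and the six perfect matchings between the two triples dominate. This gives $\widehat\phi(a)=-6p^{-3}+O(p^{-4})$. Summing over the $\binom h2$ sets $J$, we find
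$$N_S(0)=\big(1-3\alpha^2+O(\alpha^3)+o(1)\big)\frac{n!}{|G|}.$$
For small $\alpha$, this is not asymptotic to $n!/|G|$.

\subsection*{Many short equations} Over a general group $A$, the hypothesis of Corollary \ref{systems}(1) does not by itself guarantee a solution. Let $A$ be an elementary $2$-group of large order $n$. Split the unknowns into triples and between $20$ and $22$ sets of size five. Cover each set of size five by two triples sharing one point, and require every triple to have sum zero. Modulo $2$, the combinations of these equations supported in a set $X$ form a space of dimension at most $\frac25|X|$. A combination using the row of ones meets each set of size five. So the row space of $M^+$ is $\frac9{20}$-sparse. However, in any ordering of $A$, some unknown equals $0$, and the other two unknowns of a triple containing it would have to be equal.

\end{document}
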